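\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\Ht}{\mathbb H^3}
\newcommand{\rs}{\widehat{\mathbb C}}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Largest domains of discontinuity]{Largest domains of discontinuity in $\PSL(2,\C)$-character varieties of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compact, orientable, hyperbolizable 3-manifolds $M$ other than interval bundles over closed surfaces, allowing both toroidal and compressible boundary. We show that $\Out(\pi_1(M))$ has a largest domain of discontinuity in the complement of an explicit set of degenerate characters in $X_T(M)$. This set is empty when the boundary is compressible. It cannot be dispensed with in general: we give an example with continuum many maximal domains of discontinuity.
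\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact, orientable, hyperbolizable 3-manifold whose fundamental group $\Gamma$ is non-abelian, and $G=\PSL(2,\C)$. Let $R_T(\Gamma)$ be the variety of representations $\Gamma\to G$ which send every element of every $\Z^2$ subgroup to a parabolic or to the identity. The group $\Out(\Gamma)$, which we always assume to be infinite, acts on
$$X_T(M)=R_T(\Gamma)/\!/G$$
and preserves the set $AH(M)$ of discrete, faithful characters. A \emph{domain of discontinuity} is an open invariant set on which the action is properly discontinuous. By Zorn's lemma each such domain lies in a maximal one. A domain is \emph{largest} if it contains all the others.

When $M$ has non-empty incompressible boundary and is not an interval bundle, Canary and Magid \cite[Theorem 1.1]{CM} construct a domain of discontinuity $W(M)$ which strictly contains the interior of $AH(M)$ and meets $\partial AH(M)$. We determine how far their domain can be enlarged, and we treat compressible boundary as well.

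If $M$ has incompressible boundary, its characteristic submanifold splits $\Gamma$ as a graph of groups with cyclic edge groups (see section \ref{charsub}). Call a character \emph{degenerate} if it kills an edge group, or is reducible on a non-abelian vertex group, or has a neighborhood throughout which the group of some cyclic vertex of valence at least two is parabolic. Let $Z(M)$ be the set of degenerate characters. It is disjoint from $AH(M)$, and it is a proper subvariety in each irreducible component of $X_T(M)$ which meets ${\rm int}(AH(M))$. If $M$ has compressible boundary, put $Z(M)=\emptyset$.

\begin{theorem}\label{main}
Suppose that $M$ is not an interval bundle over a closed surface. Then there is a domain of discontinuity $\Omega(M)\subset X_T(M)-Z(M)$ such that
\begin{enumerate}
\item every maximal domain of discontinuity contains $\Omega(M)$, and
\item every domain of discontinuity is contained in $\Omega(M)\cup Z(M)$.
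\end{enumerate}
\end{theorem}

In the setting of \cite{CM} the domain has a geometric description. A compact surface with boundary is \emph{large} if it is a one-holed torus or has Euler characteristic at most $-2$. A representation of its fundamental group is \emph{simple-stable} if the two-sided essential simple curves are sent to uniform quasi-geodesics (see section \ref{surfaces}).

\begin{theorem}\label{description}
Suppose that $M$ has incompressible boundary and is not an interval bundle. A non-degenerate character lies in $\Omega(M)$ if and only if it is
\begin{enumerate}
\item[(a)] loxodromic on each cyclic vertex group of valence at least two,
\item[(b)] discrete and faithful on each $\Z^2$ vertex group of valence at least two, and
\item[(c)] simple-stable on each interval bundle vertex group with large base.
\end{enumerate}
Moreover, $W(M)\subset\Omega(M)$.
\end{theorem}

\begin{corollary}\label{full}
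If, in addition, no interval bundle in the characteristic submanifold has large base, then $\Omega(M)$ has full measure in each irreducible component of $X_T(M)$ which meets ${\rm int}(AH(M))$.
\end{corollary}

\begin{theorem}\label{compressible}
If $M$ has compressible boundary, then $\Omega(M)$ is the largest domain of discontinuity in $X_T(M)$. It is the interior of the set of characters whose orbit map $\Out(\Gamma)\to X_T(M)$ is proper.
\end{theorem}

One would like a largest domain to exist in all of $X_T(M)$ for every $M$. This is false.

\begin{theorem}\label{example}
There is a manifold $M$ with incompressible boundary, not an interval bundle, for which $X_T(M)$ has continuum many maximal domains of discontinuity. They can be chosen to have distinct intersections with the irreducible component containing ${\rm int}(AH(M))$.
\end{theorem}

We do not decide which degenerate characters lie in some domain of discontinuity. In the compressible case we describe $\Omega(M)$ geometrically only when $\Gamma$ has two indecomposable free factors (section \ref{free products}).

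\medskip\noindent
{\bf Historical overview:}
Minsky \cite{Min} found the domain of primitive-stable characters of a handlebody group. He conjectured that it is largest, and remarked that a largest domain might not exist. Lee constructed analogous domains for compression bodies without toroidal boundary \cite{Lee1} and for twisted interval bundles \cite{Lee2}. In the latter case she also decided which points of $AH(M)$ lie in a domain of discontinuity. Canary and Storm \cite{CS} treated incompressible boundary without tori. Their construction was extended to toroidal boundary in \cite{CM}, and to one-ended hyperbolic groups and semisimple targets by Canary, Lee and Stover \cite{CLS}.

For surfaces with boundary, domains of discontinuity in relative character varieties were found by Bowditch \cite{Bow} and Tan--Wong--Zhang \cite{TWZ} for the one-holed torus, by Maloni--Palesi--Tan \cite{MPT} for the four-holed sphere, and by Maloni--Palesi \cite{MP} for the three-holed projective plane. Versions of simple-stability appear in \cite{Lee2,Sch,MW}. See \cite{survey} for a recent survey.

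\medskip\noindent
{\bf Outline of argument:}
Proper discontinuity on $\Omega(M)$ follows the scheme of \cite{CS,CM}, with irreducibility taking the place of registering subgroups. Most of the work goes into maximality. We start from an observation of Minsky and Lee \cite{Lee2}: in a domain of discontinuity, a curve along which one can twist is never elliptic. Its length is therefore a positive harmonic function, and Harnack's inequality controls all such lengths at once. An orbit which returns to a compact set then carries a whole ball with it, and an invariant measure forces the images of the ball to overlap. Normal families are used in a related way by Sullivan \cite{Sul} and, together with an invariant volume, by Rebelo and Roeder \cite{RR}.

In section \ref{surfaces} we make this quantitative for surfaces, orientable or not, with fixed boundary traces. Section \ref{domain} passes from surfaces to manifolds with incompressible boundary, and section \ref{free products} deals with free products. Section \ref{proofs} assembles the proofs, and section \ref{no largest} contains the example.

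\section{Background}

\subsection{Character varieties and dynamics}

We write $\ell_\rho(g)$ for the translation length of $\rho(g)$ in $\Ht$. A representation is irreducible if it fixes no point of $\rs$. We use two standard facts about representations of a group with a fixed finite generating set.
\begin{enumerate}
\item[(F1)] A family of representations has bounded characters if and only if its members can be conjugated into a compact set, if and only if the translation lengths of the generators and their pairwise products are bounded.
\item[(F2)] Let $\rho$ be irreducible. If $[\rho_n]\to[\rho]$, then $\rho_n\to\rho$ after conjugation. If $\rho_n\to\rho$ and the generators move $p_n\in\Ht$ a bounded distance under $\rho_n$, then $p_n$ is bounded. Equivalently, if $h_n\rho_nh_n^{-1}$ is bounded, then so is $h_n$.
\end{enumerate}

Let a countable group act on a locally compact metric space. A point is \emph{transient} if it has a neighborhood $U$ such that $\{\alpha:\alpha y\in U\}$ is finite for every $y$. A \emph{cluster point} is a limit of $\alpha_ny$ with $\alpha_n$ distinct. Thus the transient points form the complement of the closure of the cluster points. A point $x$ is \emph{escaping} if $\alpha_nx_n$ leaves every compact set whenever $x_n\to x$ and the $\alpha_n$ are distinct. This may be tested on a finite index subgroup. Escaping points are transient, and so are points of domains of discontinuity.

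\begin{lemma}\label{union}
An open invariant set $\Omega$ of escaping points is a domain of discontinuity, and it lies in every maximal one.
\end{lemma}

\begin{proof}
Let $D$ be a domain of discontinuity, possibly empty. If $\Omega\cup D$ is not one, there are $x,x'\in\Omega\cup D$ and distinct $\alpha_n$ with $x_n\to x$ and $\alpha_nx_n\to x'$. Neither $x$ nor $x'$ is escaping, so both lie in $D$, which is impossible.
\end{proof}

\subsection{Geometrically finite groups}

Let $A$ be a non-cyclic, torsion-free, finitely generated Kleinian group. Let $GF(A)\subset R_T(A)$ consist of the discrete, faithful, geometrically finite representations for which only elements of $\Z^2$ subgroups are parabolic. By Marden \cite{Mar} and Sullivan \cite{Sul}, $GF(A)$ is a complex manifold and is the interior of the set of discrete, faithful representations. If $\rho_n\to\rho\in GF(A)$, then for large $n$ there are homeomorphisms of $\Ht\cup\rs$, converging to the identity, which conjugate $\rho$ to $\rho_n$ (see \cite{Mar,DE}). We call this \emph{stability}. For $A=\Z^2$ these statements are elementary. For non-abelian $A$, a limit of discrete, faithful representations is discrete and faithful \cite{Jor}.

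\begin{lemma}\label{GF proper}
If $A$ is non-abelian and $\rho\in GF(A)$, then the orbit map of $[\rho]$ under $\Out(A)$ is proper.
\end{lemma}

\begin{proof}
If $[\rho\circ\alpha_n]$ is bounded, there are points $p_n$ moved a bounded distance by the generators under $\rho\circ\alpha_n$. Project them to the convex hull of the limit set. Since $A$ is non-abelian, they lie at bounded depth in the cusps. After changing $\alpha_n$ by inner automorphisms they are therefore bounded, and discreteness leaves finitely many possibilities for $\alpha_n$.
\end{proof}

\subsection{The characteristic submanifold}\label{charsub}

Suppose that $M$ has incompressible boundary and is not an interval bundle. The components of its characteristic submanifold are solid tori, thickened tori, and interval bundles over surfaces with boundary and negative Euler characteristic. Its frontier is a family of essential annuli, and homotopy equivalences preserve it up to homotopy (see \cite{Joh} and \cite[Section 2.2]{CM}).

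Cut $M$ along the frontier, using one annulus from each parallel pair. A one-holed Klein bottle contains a unique non-separating two-sided simple curve; in each interval bundle with this base, cut also along the annulus over that curve. Finally, thicken to a solid torus every annulus which has non-abelian pieces on both sides. This gives a bipartite graph of groups, preserved by $\Out(\Gamma)$. Each edge $e$ joins a vertex $v$ with non-abelian group $\Gamma_v$ to a vertex $w$ with $\Gamma_w\cong\Z$ or $\Z^2$. It identifies an element $c_e\in\Gamma_v$ with an element $a_w\in\Gamma_w$ depending only on $w$. If $\Gamma_w\cong\Z$, then $a_w$ lies in no $\Z^2$ subgroup. If $\Gamma_w\cong\Z^2$, then it has a basis $a_w,b_w$. We call $v$ \emph{large} if it is an interval bundle with large base $F_v$.

\section{The outer automorphism group}\label{out}

We keep the notation of section \ref{charsub}. A conjugacy class of representations of $\Gamma$ is given by \emph{gluing data}. These are representations $\rho_u$ of the vertex groups and elements $g_e\in G$ with
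$$\rho_v(c_e)=g_e\rho_w(a_w)g_e^{-1},$$
taken up to the gauge transformations $\rho_u\mapsto h_u\rho_uh_u^{-1}$, $g_e\mapsto h_vg_eh_w^{-1}$.

Let $A_w$ be $\langle a_w\rangle$ if $\Gamma_w$ is cyclic, and $\Gamma_w$ otherwise. Let $\Mod(F)$ be the group of mapping classes of $F$ which preserve each oriented boundary component. Three kinds of automorphisms act on gluing data as follows.
\begin{itemize}
\item The \emph{twist} along $e$ by $z\in A_w$ replaces $g_e$ by $g_e\rho_w(z)$.
\item If $\Gamma_w\cong\Z^2$, the automorphism $D_w$ replaces $\rho_w(b_w)$ by $\rho_w(a_wb_w)$.
\item If $v$ is large, represent $\phi\in\Mod(F_v)$ by an automorphism of $\Gamma_v$, and write $\phi(c_e)=k_ec_ek_e^{-1}$ for the edges at $v$. It extends to an automorphism of $\Gamma$ which replaces $\rho_v$ by $\rho_v\circ\phi$ and $g_e$ by $\rho_v(k_e)g_e$.
\end{itemize}

\begin{prop}[{\cite[Proposition 3.7 and Lemma 4.1]{CM}}]\label{SES}
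There is a finite index subgroup $O\subset\Out(\Gamma)$, generated by such automorphisms, with an exact sequence
$$1\to\Tw\to O\to\prod_{v\ \rm large}\Mod(F_v)\times\prod_{\Gamma_w\cong\Z^2}\langle D_w\rangle\to1.$$
The group of twists $\Tw$ is the product over $w$ of the groups $A_w^{n(w)}/A_w$, where $n(w)$ is the valence of $w$ and $A_w$ is embedded diagonally.
\end{prop}

The twists are the frontier Dehn twists and the sweeps of \cite{CM}. We have passed to a further finite index subgroup, using that $\Mod(F)$ is finite for a pair of pants or a two-holed projective plane, and is virtually generated by a Dehn twist for a one-holed Klein bottle.

\section{Relative character varieties of surfaces}\label{surfaces}

Let $F$ be a large surface. Let $\CC(F)$ be the set of two-sided simple closed curves which are not peripheral and bound neither a disk nor a M\"obius band. The Dehn twists along these curves have infinite order. Since $\pi_1(F)$ is free, we lift its representations to $\SL(2,\C)$. The letters $c$ and $C$ denote positive constants which may change from line to line.

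\subsection{Simple-stable representations}

Fix finitely many traces which generate the coordinate ring of the $\SL(2,\C)$-character variety of $F$. For a character $y$, let $\|y\|$ be $10$ plus the largest of their absolute values.

\begin{lemma}\label{traces}
There is a finite set $\CC_0\subset\CC(F)$ such that
$$c\log\|y\|\le1+\max_{\gamma\in\CC_0}\ell_y(\gamma)\le C\log\|y\|\quad\text{for all }y.$$
\end{lemma}

\begin{proof}
It suffices to show that the coordinate ring is integral over the subring $\mathcal A$ generated by the traces of curves in $\CC(F)$. By the trace identity, the coordinate ring is generated by traces of simple closed curves. The case of the one-holed torus is classical, so let $\chi(F)\le-2$.

A peripheral curve, or the square of a one-sided curve, is a boundary curve of a four-holed sphere whose non-peripheral simple curves belong to $\CC(F)$. Indeed, one may join two adjacent pairs of pants of a decomposition along one cuff. Let $t_1,\dots,t_4$ be the boundary traces of this sphere, and $p=t_1t_2t_3t_4$. The Fricke relations \cite{Gol} show that $\mathcal A$ contains
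$$A_1=t_1t_2+t_3t_4,\quad A_2=t_1t_3+t_2t_4,\quad A_3=t_1t_4+t_2t_3,\quad D=p+\textstyle\sum t_i^2.$$
The identity
$$(A_1^2-4p)(A_2^2-4p)(A_3^2-4p)=\big(2p(D-p)-A_1A_2A_3\big)^2$$
shows that $p$ is integral over $\mathcal A$. The elementary symmetric functions of the $t_i^2$ are $D-p$, $\sum A_i^2-6p$, $A_1A_2A_3-p(D-p)$ and $p^2$. So each $t_i$ is integral (compare \cite{CL}). Since $\tr\mu^2=(\tr\mu)^2-2$, so is the trace of each one-sided curve $\mu$.
\end{proof}

A representation $\sigma$ of $\pi_1(F)$ is \emph{simple-stable} if an orbit map from the Cayley tree to $\Ht$ takes the axes of all elements representing curves of $\CC(F)$ to quasi-geodesics with common constants.

\begin{lemma}\label{stable}
The simple-stable characters form an open invariant set, and each is escaping for $\Mod(F)$.
\end{lemma}

\begin{proof}
As in \cite[Lemma 3.2]{Min}, the local-to-global principle for quasi-geodesics gives openness with locally uniform constants. Hence $\ell_\sigma(\gamma)\ge c|\gamma|$ for $\gamma\in\CC(F)$, locally uniformly in $\sigma$, where $|\gamma|$ is cyclically reduced word length. If the $\phi_n$ are distinct, then $\max_{\gamma\in\CC_0}|\phi_n\gamma|\to\infty$, by Lemmas \ref{GF proper} and \ref{traces} applied to a Schottky representation.
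\end{proof}

The rest of this section proves the following converse.

\begin{prop}\label{surface converse}
Let $\sigma:\pi_1(F)\to\SL(2,\C)$ be irreducible and non-central on each boundary component. Let $Y$ be the variety of irreducible characters with the same boundary traces as $\sigma$. If $[\sigma]$ is transient for the action of $\Mod(F)$ on $Y$, then $\sigma$ is simple-stable.
\end{prop}

\subsection{An invariant measure}

A pants decomposition $P$ consists of curves $\gamma_1,\dots,\gamma_m\in\CC(F)$ and one-sided curves $\mu_1,\dots,\mu_k$ which cut $F$ into $p=-\chi(F)$ pairs of pants. If $F$ has $b$ boundary components, then $d=2m+k=3p-b$ is independent of $P$. Write
$$z_i=\tr\gamma_i=\lambda_i+\lambda_i^{-1},\qquad x_j=\tr\mu_j,\qquad\Theta=\prod_i(z_i^2-4)\prod_jx_j.$$
A pair of pants with cuff traces $t_1,t_2,t_3$ is reducible exactly when $t_1^2+t_2^2+t_3^2-t_1t_2t_3-4$ vanishes. Let $\Delta(z,x)$ be the product of these expressions over the pants of $P$.

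The polynomial $\Delta(z,0)$ is not zero. If $p\ge2$, every pair of pants shares some $\gamma_i$ with a different one, and its factor is monic in $z_i$. For a one-holed torus with boundary trace $t$ we have $\Delta=(t-2)(t+2-z_1^2)$, and $t\ne2$ by irreducibility.

A representation of $\pi_1(F)$ is described, modulo the action of $\SL(2,\C)^p$, by a \emph{tuple}. This consists of three cuff matrices with product $I$ for each pair of pants, a matrix $g_i$ conjugating one cuff matrix of $\gamma_i$ to the other (or to its inverse), and a square root $N_j$ of the cuff matrix of $\mu_j$.

\begin{lemma}\label{dense}
No non-zero polynomial in $(z,x)$ vanishes on a non-empty open subset of $Y$.
\end{lemma}

\begin{proof}
Fix $(z,x)$, and suppose that exactly $k_0$ of the $x_j$ vanish. Triples with product $I$, prescribed traces and $n$ central entries form a set of dimension at most $3-n$. The choice of $g_i$ contributes one dimension, or three if its two cuffs are central. The matrix $N_j=(N_j^2+I)/x_j$ is determined unless $x_j=0$. In that case it contributes two dimensions and its cuff is $-I$. So the tuples have dimension at most $3p+m+k_0$, and the fiber of $Y$ over $(z,x)$ has dimension at most $m+k_0$.

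If $x_j=0$, the other two cuffs of the adjacent pants have opposite traces, and one of these cuffs is a $\gamma_i$ shared with different pants. So the values $(z,x)$ which occur with a given $k_0\ge1$ have codimension at least $k_0+1$. It follows that the preimage of any hypersurface has dimension less than $d$. But $Y$ is defined by $b$ equations in a manifold of dimension $3p$, so each of its components has dimension at least $d$.
\end{proof}

Where $\Delta\Theta\ne0$, each fiber of $(z,x)$ is a single orbit of the group $(\C^*)^m$ which multiplies $g_i$ by elements $u_i$ of the centralizer of its cuff. This action is proper, by (F2).

Haar measure gives a holomorphic volume form on ${\rm Hom}(\pi_1(F),\SL(2,\C))$ which Nielsen moves preserve up to sign. Divide it by the Haar form on conjugation orbits and by the differentials of the boundary traces. The squared modulus of the result is a $\Mod(F)$-invariant measure $\nu$ on $Y$; we give the lower-dimensional set where it is undefined measure zero. The next formula is a complex version of those of Witten \cite{Wit} and Norbury \cite{Nor}.

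\begin{lemma}\label{formula}
Up to a constant factor,
$$\nu=\prod_i\Big|\frac{d\lambda_i}{\lambda_i}\frac{du_i}{u_i}\Big|^2\prod_j\Big|\frac{dx_j}{x_j}\Big|^2.$$
\end{lemma}

\begin{proof}
Take as variables the $g_i$, the $N_j$, and one cuff matrix for each $\gamma_i$ and each boundary component. Working inward from $\partial F$, each of the $p$ pants relations can be solved for a variable occurring once in it. So the Haar form is the product of the Haar forms in these variables, divided by those of the $p$ relations.

We ignore constant factors. Let $d_tA=dA/d\tr$ on the quadric $\{\tr A=t\}$. This form is homogeneous of degree one in the traceless part of $A$. Hence, for $z=\lambda+\lambda^{-1}$, the form $d_zA$ is $\lambda-\lambda^{-1}$ times a fixed invariant form on $\SL(2,\C)/\C^*$. Also $d_{x^2-2}(N^2)=x\,d_xN$, because $N^2=xN-I$. With $A'=gA^{\pm1}g^{-1}$ we get
$$dA=dt\,d_tA,\qquad dA\,dg=\frac{d\lambda}{\lambda}\frac{du}{u}\,d_zA\,d_zA',\qquad dN=\frac{dx}{x}\,d_{x^2-2}(N^2).$$
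Each pair of pants is left with $d_{t_1}A_1\,d_{t_2}A_2\,d_{t_3}A_3/d(A_1A_2A_3)$. This is a constant multiple of the Haar form on the conjugation orbit, since $dA_1dA_2$ induces $dt_1dt_2dt_3$ on the character variety $\C^3$. (The last fact can be checked in polar coordinates on ${\rm SU}(2)^2$.)
\end{proof}

For $J\subset\{1,\dots,k\}$ let $F_J$ be $F$ cut along the $\mu_j$ with $j\notin J$. It is large, and $\CC(F_J)\subset\CC(F)$. Write $\|y\|_J$ for the norm of the restriction of $y$ to $F_J$. The identities $N^{\pm1}=(N^{\pm2}+I)/x$ and $\tr[N^2,A]-2=x^2(\tr[N,A]-2)$ give
\begin{align}
\|y\|&\le\|y\|_\emptyset^C\,\max\big(1,\max_j|x_j(y)|^{-C}\big),\label{cut}\\
|\Delta(y)|&\le|x_j(y)|^2\,\|y\|_{\{j\}}^C.\label{crosscap}
\end{align}
Set $e_P(y)=\min\big(\frac12,|\Delta(y)|,\ell_y(\gamma_1),\dots,\ell_y(\gamma_m)\big)$.

\begin{lemma}\label{volume}
For $R\ge10$ and $0<\eta\le\frac12$,
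$$\nu\{y\in Y:\|y\|\le R,\ e_P(y)\le\eta\}\le C\eta^c(\log R)^d.$$
In particular, $\{\|y\|\le R\}$ has finite measure.
\end{lemma}

\begin{proof}
The set $\{e_P=0\}$ is null. By dyadic summation it suffices to bound the measure of the part where $\eta/2<e_P\le\eta$ by $C\eta^c(\log T)^d$, with $T=R/\eta$. On this part $|z_i|\le T^C$ and $|z_i^2-4|\ge\ell_y(\gamma_i)^2$, while $T^{-C}\le|x_j|\le T^C$ by \eqref{crosscap}. So $|\Delta\Theta|\ge T^{-C}$.

The supremum of the $|u_i|^{\pm1}$, subject to $\|y\|\le r$, $\|u\cdot y\|\le r$ and $|\Delta\Theta(y)|\ge1/r$, is finite by properness. It is a semialgebraic function of $r$, so it grows at most polynomially. Each fiber of our set therefore has measure at most $C(\log T)^m$.

Choose $|\lambda_i|\ge1$. The values of $(\lambda,x)$ are covered by $C(\log T)^{m+k}$ boxes in which each modulus varies by a factor of two. Since $\Delta(z,0)\not\equiv0$, the Laurent polynomial $\Delta$ has a monomial involving only non-negative powers of the $\lambda_i$. So when a box is rescaled to unit size, $\Delta$ becomes a Laurent polynomial of fixed degree with a coefficient of modulus at least $c$. By the standard sublevel estimate for polynomials, $\{|\Delta|\le\eta\}$ has measure at most $C\eta^c$ in the box. The same is true of $\{2\log|\lambda_i|\le\eta\}$. Now apply Lemma \ref{formula}.
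\end{proof}

\subsection{Harnack's inequality}

Assume from now on that $[\sigma]$ is transient in $Y$. Take a small coordinate ball $\B$ in a resolution of $Y$, centered over $[\sigma]$. It parametrizes a holomorphic family $\sigma_s$ of irreducible representations with $\sigma_0=\sigma$. We may assume that their boundary holonomies are conjugate to those of $\sigma$, and that each orbit visits the image of $\B$ finitely often. Open subsets of $\B$ have images with non-empty interior in $Y$. Let $\B'$ be the ball of half the radius and $V\subset Y$ its image, so that $\nu(V)>0$.

For $\gamma\in\CC(F)$, the trace of $\sigma_s(\gamma)$ is non-constant by Lemma \ref{dense}. If it took a value in $[-2,2]$, some $\sigma_s(\gamma)$ would have finite order, and a power of the Dehn twist would fix $[\sigma_s]$. So $\ell_{\sigma_s}(\gamma)$ is a positive harmonic function on $\B$, and
\begin{equation}\label{harnack}
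\ell_{\sigma_s}(\gamma)\le C\,\ell_{\sigma_{s'}}(\gamma)\qquad(s,s'\in\overline{\B'},\ \gamma\in\CC(F)).
\end{equation}
Fix one pants decomposition in each of the finitely many $\Mod(F)$-orbits; from now on $P$ is one of these. Lemma \ref{traces}, applied to $F_J$, gives
\begin{equation}\label{spread}
\|\phi y\|_J\le\|\phi y'\|_J^C\qquad(y,y'\in V,\ \phi\in\Mod(F)).
\end{equation}

\begin{lemma}\label{finite}
Let $R(\phi)=\sup_{y\in V}\|\phi y\|$. For each $R$, only finitely many $\phi$ have $R(\phi)\le R$.
\end{lemma}

\begin{proof}
Otherwise infinitely many sets $\phi V$, all of the same positive measure, lie in a set of finite measure. Some point then lies in infinitely many of them, and its orbit visits $V$ infinitely often.
\end{proof}

\subsection{Dominating surfaces}

Let $\mathcal T$ be the Teichm\"uller space of $F$ with geodesic boundary lengths equal to the translation lengths of $\sigma$, where length zero means a cusp. Say that $S\in\mathcal T$ \emph{dominates} $y$ if $\ell_y\le\ell_S$ on all closed curves.

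Call $s\in\B'$ \emph{generic} if $\sigma_s$ is irreducible on all pants of all pants decompositions and is loxodromic on all one-sided simple curves. Generic parameters are dense, by Lemma \ref{dense} and Baire's theorem.

For each boundary component choose a fixed point of its holonomy, holomorphically in $s$, and extend the choice equivariantly to the boundary components of $\widetilde F$. If $s$ is generic, the two ends of a lifted essential simple arc receive distinct points. Otherwise $\sigma_s$ would be reducible on a regular neighborhood of the arc and the boundary components it meets. That neighborhood is a pair of pants or a two-holed projective plane, and it contains a pair of pants of some decomposition.

So for every ideal triangulation $\tau$ we may straighten the lifted triangles in $\Ht$. The completion of the induced metric is a point $S_\tau(s)\in\mathcal T$. There is a $\sigma_s$-equivariant $1$-Lipschitz pleated map $f:\widetilde{S_\tau(s)}\to\Ht$ which is isometric on edges. In particular $S_\tau(s)$ dominates $\sigma_s$. The next lemma is a variant of Thurston's interpolation between pleated surfaces \cite{Thu}.

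\begin{lemma}\label{connected}
The surfaces $S_\tau(s)$, with $s$ generic, lie in a single path component $\mathcal D$ of the set of surfaces which dominate some point of $V$.
\end{lemma}

\begin{proof}
For fixed $\tau$, the surface $S_\tau(s)$ is defined and continuous on the complement of a proper analytic subset of $\B'$, which is connected. Any two triangulations are related by flips \cite{Hat}. So it suffices to treat one flip, with $s$ fixed and generic.

Let $\xi_1,\dots,\xi_4\in\rs$ be the vertices of a lifted quadrilateral. In the hyperboloid model, choose null vectors $v_i$ over $\xi_i$ and put $2L_{ij}^2=-\langle v_i,v_j\rangle$. Ptolemy's inequality says that $L_{13}L_{24}\le\Pi=L_{12}L_{34}+L_{23}L_{41}$. For $r\in[L_{13},\Pi/L_{24}]$ there is a planar ideal quadrilateral $Q_r$, with null vectors $v_i'$, whose side parameters are the $L_{i,i+1}$ and whose diagonal parameters are $r\ge L_{13}$ and $\Pi/r\ge L_{24}$. The map
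$$av_i'+bv_{i+1}'\mapsto av_i+bv_{i+1}\qquad(a,b>0)$$
from $\partial Q_r$ to $\Ht$ is isometric on each side. It is $1$-Lipschitz, because the hyperbolic cosine of a distance is a non-negative combination of the squared parameters.

Glue in $Q_r$ by this map in place of the original quadrilateral. Horocycles are matched as before, so the boundary lengths do not change. A closed geodesic crosses $Q_r$ in segments with ends on $\partial Q_r$, so the new surface dominates $\sigma_s$. The two extreme values of $r$ give the surfaces before and after the flip.
\end{proof}

By Bers' theorem, every $S\in\mathcal T$ has a pants decomposition whose curves have length at most a constant $B$. Call $(P,\phi)$ \emph{adapted} to $S$ if, on $\phi S$, the curves of $P$ have length at most $B$ and the Fenchel--Nielsen twist of each $\gamma_i$ lies between $0$ and its length. We use the following standard consequences of Bers' theorem and the collar lemma (see \cite{Bus}; the proofs do not need orientability).
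\begin{enumerate}
\item[(B1)] Every surface has an adapted pair, and only finitely many pairs are adapted to points of a compact subset of $\mathcal T$.
\item[(B2)] There is $\epsilon_0>0$ such that, for an adapted pair, each non-peripheral simple geodesic of length at most $\epsilon_0$ on $\phi S$ belongs to $P$.
\item[(B3)] For an adapted pair, a closed curve $\delta\subset F_J$ has length at most $C_\delta\log(2+1/l)$ on $\phi S$. Here $l$ is the least length of the $\gamma_i$ and of the $\mu_j$ with $j\in J$.
\end{enumerate}

\begin{lemma}\label{key}
Only finitely many pairs are adapted to points of $\mathcal D$.
\end{lemma}

\begin{proof}
Fix $S_0\in\mathcal D$, and decrease $\epsilon_0$ so that every closed geodesic on $S_0$ is longer than $\epsilon_0$. Consider a path in $\mathcal D$ starting at $S_0$. Let $R$ be the maximum of $R(\phi)$ over the pairs adapted to its points, and put $\Lambda=\log R$. By Lemma \ref{finite} it suffices to bound $R$ independently of the path.

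Let $(P,\phi)$ be adapted to a point $S$ of the path, and let $E\subset V$ have measure at least $\nu(V)/d$. Lemma \ref{volume}, applied to $\phi E$, gives
\begin{equation}\label{thick}
\sup_{y\in E}e_P(\phi y)\ge\Lambda^{-C}.
\end{equation}
Taking $E=V$ and using \eqref{harnack} and domination, we see that each $\gamma_i$ has length at least $\Lambda^{-C}$ on $\phi S$. Suppose that the $\mu_j$ with $j\in J$ have length at least $\epsilon_0$ on $\phi S$. Then (B3), domination and \eqref{spread} give
\begin{equation}\label{small}
\|\phi y\|_J\le\Lambda^C\qquad\text{for all }y\in V.
\end{equation}

Now take $S$ and $(P,\phi)$ with $R(\phi)=R$. By \eqref{spread}, $\|\phi y\|\ge R^c$ on $V$. Assume that $R$ is large. Then \eqref{cut}, and \eqref{small} with $J=\emptyset$, show that for each $y\in V$ some $|x_j(\phi y)|$ is at most $R^{-c}$. So there are a one-sided curve $\mu=\phi^{-1}\mu_j$ and a set $E\subset V$ of measure at least $\nu(V)/d$ on which $|\tr\mu|\le R^{-c}$.

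If $\ell_S(\mu)\ge\epsilon_0$, keep $S$ and $(P,\phi)$. Otherwise go back along the path to a surface on which $\mu$ has length $\epsilon_0$, and take a pair adapted to it. By (B2), in either case we obtain a point $S'$ of the path and an adapted pair $(P',\phi')$ with $\phi'\mu\in P'$ and $\ell_{S'}(\mu)\ge\epsilon_0$. By \eqref{crosscap} and \eqref{small},
$$e_{P'}(\phi'y)\le R^{-2c}\Lambda^C\qquad\text{for all }y\in E.$$
Comparing with \eqref{thick} gives $R^{2c}\le(\log R)^C$, which bounds $R$.
\end{proof}

\begin{lemma}\label{compact}
Let $E$ be a set of generic parameters. If the surfaces $S_\tau(s)$, for $s\in E$ and all $\tau$, lie in a compact set $K\subset\mathcal T$, then the $\sigma_s$ with $s\in E$ are simple-stable with common constants.
\end{lemma}

\begin{proof}
Given $\gamma\in\CC(F)$, apply higher and higher powers of the Dehn twist along $\gamma$ to a triangulation. The edges contain longer and longer segments converging to $\gamma$. By (F2), a base point in the thick part has uniformly bounded image under the pleated maps. In the limit we obtain $S\in K$ and an equivariant $1$-Lipschitz map $\widetilde S\to\Ht$ which is isometric on the lifts of $\gamma$. These lifts avoid standard cusp neighborhoods. The complement of those neighborhoods in $\widetilde S$ is uniformly quasi-isometric to the Cayley tree, and on it the map is uniformly close to the orbit map. So the axes of $\gamma$ go to uniform quasi-geodesics.
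\end{proof}

\begin{proof}[Proof of Proposition \ref{surface converse}]
Fix a generic $s$. On the surfaces $S_\tau(s)$, the curves $\phi^{-1}P$ of the finitely many adapted pairs have lengths bounded below by their positive $\sigma_s$-lengths. So these surfaces lie in a compact set, and $\sigma_s$ is simple-stable.

By \eqref{harnack}, every $\sigma_s$ with $s\in\overline{\B'}$ now has only finitely many curves of $\CC(F)$ below any given length. A four-holed sphere contains infinitely many homologous essential curves, and a reducible representation gives them equal lengths. So all these $\sigma_s$ are irreducible on $\phi^{-1}F_\emptyset$, for every pair $(P,\phi)$.

We claim that the $S_\tau(s)$ lie in one compact set as $s$ ranges over all generic parameters. By Lemma \ref{key} we may consider a single adapted pair, and after renaming curves we may take $\phi={\rm id}$. The lengths of the $\gamma_i$ are bounded below by \eqref{harnack}. It remains to bound from below the length $l$ of a one-sided curve $\mu\in P$.

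The complement of the cusp neighborhoods and of the standard collars of the $\mu_j$ is uniformly bilipschitz to a fixed marked model of $F_\emptyset$. Lift the collar of $\mu$ to a strip on which $\mu$ acts as a glide reflection. Its half-width $w$ satisfies $\sinh w\sinh l=1$. We can choose a point $o$ on its boundary which is moved a bounded distance by fixed generators of $\pi_1(F_\emptyset)$. By irreducibility and (F2), $f(o)$ is bounded.

Some edge of $\tau$ crosses the strip, from a point $q$ on the side of $o$ to a point $q'$. Translating by powers of $\mu^2$, we may assume that $d(o,q)\le C$. The edge is disjoint from its image under $\mu$, so the projections of $q$ and $q'$ to the axis are at most $l$ apart. Hence $d(q',\mu q)\le2l\cosh w\le C$, and
$$2w\le d(q,q')=d(f(q),f(q'))\le d\big(f(o),\sigma_s(\mu)f(o)\big)+C.$$
This bounds $w$ and proves the claim.

By Lemma \ref{compact}, the generic $\sigma_s$ are simple-stable with common constants. Letting $s\to0$ shows that $\sigma$ is simple-stable.
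\end{proof}

\section{The domain of discontinuity}\label{domain}

In this section $M$ has incompressible boundary and is not an interval bundle. Define $\Omega(M)$ to be the set of non-degenerate characters which satisfy (a), (b) and (c) of Theorem \ref{description}. It is invariant because the splitting is canonical. It is open because (a) excludes the third kind of degeneracy and all the remaining conditions are open.

\begin{prop}\label{escaping}
Every point of $\Omega(M)$ is escaping.
\end{prop}

\begin{proof}
Suppose that $[\rho_n]\to[\rho]\in\Omega(M)$, that $\alpha_n\in O$ are distinct, and that $[\rho_n\circ\alpha_n]$ is bounded. By Lemma \ref{stable} we may assume that the images of $\alpha_n$ in the groups $\Mod(F_v)$ are constant. After replacing $\rho_n$ by $\rho_n\circ\alpha_1$ and $\alpha_n$ by $\alpha_1^{-1}\alpha_n$, they are trivial.

Choose convergent gluing data $(\rho_{u,n},g_{e,n})$ for $\rho_n$. By Proposition \ref{SES}, data for $\rho_n\circ\alpha_n$ are obtained by replacing $g_{e,n}$ by $g_{e,n}\rho_{w,n}(z_{e,n})$ with $z_{e,n}\in A_w$, and $\rho_{w,n}(b_w)$ by $\rho_{w,n}(a_w^{k_{w,n}}b_w)$. We may take $z_{e,n}=1$ for one edge at each $w$.

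By (F1), the new data become bounded after gauge transformations $(h_{u,n})$. At a non-abelian vertex, $h_{v,n}$ is bounded by (F2). The edge with $z_{e,n}=1$ then shows that $h_{w,n}$ is bounded. So all the $\rho_{w,n}(z_{e,n})$ and $\rho_{w,n}(a_w)^{k_{w,n}}$ are bounded. By (a) and (b), the $z_{e,n}$ take finitely many values. So do the $k_{w,n}$, since $\rho_{w,n}(a_w)$ converges to a non-trivial parabolic when $\Gamma_w\cong\Z^2$. This contradicts the distinctness of the $\alpha_n$.
\end{proof}

\begin{prop}\label{transient}
Every transient non-degenerate character lies in $\Omega(M)$.
\end{prop}

\begin{proof}
Let $[\rho]$ be such a character, and let $w$ have valence at least two. A representation which is not discrete and faithful on $A_w$ sends some sequence of distinct $z_n\in A_w$ to a sequence tending to the identity. Twisting by $z_n$ along one edge shows that its character is a cluster point. This proves (b). For cyclic $w$ it shows that $a_w$ is not elliptic at or near $[\rho]$. If $\rho(a_w)$ were parabolic, then by non-degeneracy $\tr^2a_w$ would be non-constant on some irreducible component through $[\rho]$, and $a_w$ would be elliptic at nearby points. This proves (a).

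Suppose that $v$ is large and $\rho_v$ is not simple-stable. By Proposition \ref{surface converse}, there are $\sigma''$ arbitrarily near $\rho_v$, a representation $\sigma'$, distinct $\phi_n\in\Mod(F_v)$ and $h_n\in G$ with
$$h_n(\sigma'\circ\phi_n)h_n^{-1}\to\sigma''.$$
Both $\sigma'$ and $\sigma''$ have boundary holonomies conjugate to those of $\rho_v$. In the gluing data of $\rho$, replace $\rho_v$ by $\sigma''$, and the $g_e$ at $v$ by suitable nearby elements $g_e''$. This gives a character $[\rho'']$ near $[\rho]$. Similarly, $\sigma'$ and any admissible elements $g_e'$ give a character $[\rho']$.

Apply the extension of $\phi_n$ to $\rho'$, followed by the gauge transformation $h_n$ at $v$. The resulting edge elements at $v$ conjugate $\rho_w(a_w)$ to elements converging to $\sigma''(c_e)$. So they have the form
$$\varepsilon_{e,n}\,g_e''\,\zeta_{e,n},\qquad\varepsilon_{e,n}\to1,$$
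where $\zeta_{e,n}$ lies in the centralizer $C_w$ of $\rho_w(a_w)$. Multiplying $g_e'$ on the right by an element of $C_w$ multiplies every $\zeta_{e,n}$ on the right by that element.

If $w$ has valence at least two, then $C_w$ is abelian and $C_w/\rho_w(A_w)$ is compact, by (a) and (b). After passing to a subsequence and adjusting $g_e'$, we may assume that $\zeta_{e,n}\to1$ in this quotient. Composing with twists along $e$, we may assume that $\zeta_{e,n}\to1$.

Suppose that $w$ has valence one. Since $\rho_w(a_w)\ne1$, the identity component of $C_w$ has index at most two and centralizes $\rho_w(\Gamma_w)$. After passing to a subsequence and adjusting $g_e'$, the $\zeta_{e,n}$ lie in this component, and a gauge transformation at $w$ removes them.

Hence $[\rho'']$ is a cluster point of the orbit of $[\rho']$. This contradicts transience and proves (c).
\end{proof}

\section{Manifolds with compressible boundary}\label{free products}

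Now let $\Gamma=G_1*\dots*G_k*F_r$, where $k+r\ge2$ and the $G_i$ are freely indecomposable and not cyclic. Representations in $R_T(\Gamma)$ may be varied independently on the factors of any free splitting. Define $\Omega(M)$ to be the set of transient characters. It is open and invariant.

\begin{prop}\label{free escaping}
Every point of $\Omega(M)$ is escaping.
\end{prop}

Suppose first that $\Gamma=F_2$, the group of a one-holed torus. A character which gives a primitive element finite order is fixed by a power of a Dehn twist. Every character with abelian image is a limit of such characters. So transient characters are irreducible and non-trivial on the boundary. By Proposition \ref{surface converse} and Lemma \ref{stable}, they are exactly the simple-stable characters, and they are escaping. From now on $\Gamma\ne F_2$.

\begin{lemma}\label{factors}
If $[\rho]\in\Omega(M)$ and $A$ is a non-cyclic proper free factor of $\Gamma$, then $\rho|_A\in GF(A)$. Moreover, $\rho$ is irreducible.
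\end{lemma}

\begin{proof}
Let $A$ be non-abelian. Conjugating $A$ by one of its elements, and fixing a complementary factor, embeds $A$ in $\Out(\Gamma)$. If $\rho(a_n)\to1$ for distinct $a_n\in A$, then $[\rho]$ is a cluster point. So $\rho|_A$ and all nearby representations of $A$ are discrete and faithful, and $\rho|_A\in GF(A)$.

If $A\cong\Z^2$ and $\rho|_A$ is not discrete and faithful, a small perturbation kills an element $a$ of some basis $a,b$. It is then fixed by the infinite order automorphism $b\mapsto ab$, which contradicts transience.

Finally, a reducible character has a diagonal representative, which does not restrict to an element of $GF(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{free escaping} when $k+r\ge3$]
Take the union of generating sets of the factors. The generators, their pairwise products, and all images of these under automorphisms lie in non-abelian proper free factors. By Lemma \ref{factors}, on a fixed ball about $\rho$ in $R_T(\Gamma)$ the length of each such element is either identically zero or positive and harmonic.

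Suppose that $\rho_n\to\rho$ and that $[\rho_n\circ\alpha_n]$ is bounded, with $\alpha_n$ distinct in $\Out(\Gamma)$. By Harnack's inequality and (F1), there are a neighborhood $V$ of $\rho$ and a compact $K\subset X_T(M)$ with $[\rho'\circ\alpha_n]\in K$ for all $\rho'\in V$ and all $n$.

Passing to a finite index subgroup, we may assume that each $\alpha_n$ preserves the conjugacy class of each $G_i$. Its image in $\Out(G_i)$ is constant along a subsequence. For non-abelian $G_i$ this is Lemma \ref{GF proper}. For $G_i\cong\Z^2$, conjugates of $\rho\circ\alpha_n$ subconverge, and the limit is discrete and faithful on a non-abelian proper free factor containing $G_i$. So the marked lattices converge to a lattice, and we use that ${\rm GL}(2,\Z)$ acts properly on similarity classes of marked lattices. Replacing $\alpha_n$ by $\alpha_n\alpha_1^{-1}$, we may assume that $\alpha_n$ restricts to a conjugation on each $G_i$.

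Let $\mathcal F$ be the set of representations conjugate to $\rho$ on each $G_i$. It is a product of copies of $G$, together with one copy of $(\C^2-0)/\pm1$ for each abelian $G_i$. Give it the product $m$ of Haar and Lebesgue measures. By \cite{FR}, the automorphisms which restrict to conjugations on all $G_i$ are generated by
\begin{itemize}
\item conjugations of one $G_i$ by an element of a factor,
\item multiplications of a free generator by an element of another factor, and
\item permutations and inversions of the free generators.
\end{itemize}
These preserve $m$, by Fubini's theorem. Compact subsets of $R_T(\Gamma)$ meet $\mathcal F$ in sets of finite measure. For non-abelian $G_i$ this uses (F2), and for abelian $G_i$ it uses that bounded parabolics correspond to bounded vectors.

The conjugation action on the irreducible part of $\mathcal F$ is proper and preserves $m$, so there is a quotient measure $\bar m$. By (F1), some compact subset of $R_T(\Gamma)$ meets every conjugacy class over $K$. Its conjugates by a compact neighborhood of the identity have finite total $m$-measure, so $\bar m(K)<\infty$. The image of $V\cap\mathcal F$ has positive measure, and its translates by all the $\alpha_n$ lie in $K$. So some orbit visits it infinitely often. As $V$ is arbitrarily small, this contradicts transience.
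\end{proof}

In the remaining case $\Gamma=A*B$, or $\Gamma=A*\langle t\rangle$ and we put $B=tAt^{-1}$, with $A$ and $B$ freely indecomposable and not cyclic. In both situations we may conjugate $\rho|_B$ arbitrarily while keeping $\rho|_A$ fixed. The following statement completes the proof of Proposition \ref{free escaping}.

\begin{prop}\label{two factors}
For such $\Gamma$ the following are equivalent:
\begin{enumerate}
\item $[\rho]$ is transient;
\item $\rho|_A\in GF(A)$, $\rho|_B\in GF(B)$, and their limit sets are disjoint;
\item $[\rho]$ is escaping.
\end{enumerate}
\end{prop}

\begin{proof}
We know that (3) implies (1). Assume (2). Each element of a finite index subgroup of $\Out(\Gamma)$ has a representative which preserves $A$ and $B$, and sends $t$ into $tA$ if $t$ is present. Suppose that $\rho_n\to\rho$ and that $[\rho_n\circ\alpha_n]$ is bounded, for such representatives $\alpha_n$. Choose points $p_n$ moved a bounded distance by the generators under $\rho_n\circ\alpha_n$.

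If a subsequence of $p_n$ tends to $\xi\in\rs$, then so does $\rho_n(\alpha_n(a))p_n$ for any fixed $a\in A-\{1\}$. By stability, $\xi$ lies in the limit set of $\rho(A)$. It likewise lies in that of $\rho(B)$, contrary to (2). So $p_n$ is bounded, and hence so is $\rho_n\circ\alpha_n$. By stability again, the images of the generators under $\alpha_n$ take finitely many values. This proves (3).

Now assume (1). By Lemma \ref{factors} it remains to exclude a common limit point $\xi$. If $A$ and $B$ are both abelian, then $\rho(\Gamma)$ would fix $\xi$, contrary to that lemma.

Suppose that $A$ is abelian and $B$ is not. The conjugates of $\rho|_A$ are parametrized by $(\C^2-0)/\pm1$. The automorphisms which conjugate $A$ by elements of $B$ act on this space linearly, through $\rho(B)$. Let $\rho(b)$ be loxodromic, with expanding and contracting eigenvectors $v^+$ and $v^-$. Choose $h\in B$ with $\rho(h)v^-\notin\C v^-$. Then $\rho(b^nhb^n)v^-$ converges to a non-zero multiple of $v^+$. By scaling, every non-zero multiple of $v^+$ gives a cluster point. Attracting fixed points are dense in the limit set, so these cluster points accumulate at $[\rho]$, a contradiction.

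Suppose finally that both groups are non-abelian. We claim that there are loxodromic $a\in A$ and $b\in B$ for which $\ell(a)/\ell(b)$ is not constant near $\rho$. Otherwise, by analyticity, all ratios of non-zero lengths in $A$ would be constant on the quasiconformal deformation space of $\rho|_A$. The conformal boundary of this group is non-empty and incompressible. Pinch a simple curve on it which represents a loxodromic element. By Bers' inequality \cite{Bers}, the translation length of that element is at most twice its length on the conformal boundary, so it tends to zero. Then all lengths tend to zero, and (F1) gives a discrete, faithful limit with no loxodromics. This is absurd, and the claim follows.

Choose a small holomorphic disk $\rho_s$ through $\rho$ on which the ratio is non-constant. Replace $a$ and $b$ by conjugates in $A$ and $B$ whose attracting fixed points are very near $\xi$, which we take to be $0$. Shrink the disk, and conjugate $\rho_s|_B$ by a small translation so that these two fixed points agree for all $s$.

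Choose loxodromics $a'\in A$ and $b'\in B$ not commuting with $a$ and $b$ respectively. Let $p_n,p_n'$ be the fixed points of $\rho_s(a^na'a^{-n})$, and let $q_m,q_m'$ be those of $\rho_s(b^mb'b^{-m})$. On a smaller disk, for large $n$ and $m$, the function $h_{n,m}=(p_n-p_n')/(q_m-q_m')$ is holomorphic and nowhere zero, and
$$\log|h_{n,m}|=m\,\ell_{\rho_s}(b)-n\,\ell_{\rho_s}(a)+O(1).$$
Let $m/n$ tend to a number strictly between two values of the ratio on this disk. Then $h_{n,m}$ tends to $0$ at one point and to $\infty$ at another. By the theorems of Hurwitz and Montel, infinitely many of these functions take the value $1$.

At such a parameter, a further small translation of $\rho_s|_B$ gives a representation $\rho'$ near $\rho$ in which loxodromics $a''\in A$ and $b''\in B$ share an axis. Since $\Z^2$ does not embed discretely in $\C^*$, there are distinct elements $g=(a'')^i(b'')^j$ with $\rho'(g)\to1$. Each gives an automorphism which fixes $A$ and conjugates $B$ by $g$ (or sends $t$ to $gt$). These are distinct in $\Out(\Gamma)$, so $[\rho']$ is a cluster point. This contradiction proves (2).
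\end{proof}

\section{Proof of Main Theorem}\label{proofs}

\begin{proof}[Proof of Theorems \ref{main}, \ref{description} and \ref{compressible}]
In both cases $\Omega(M)$ is open and invariant, and its points are escaping by Propositions \ref{escaping} and \ref{free escaping}. By Lemma \ref{union}, it is a domain of discontinuity which lies in every maximal one. Points of a domain of discontinuity are transient, so they lie in $\Omega(M)\cup Z(M)$, by Proposition \ref{transient} or by definition. This proves Theorem \ref{main} and the description in Theorem \ref{description}.

By its definition in \cite[Section 7]{CM}, a character in $W(M)$ is discrete and faithful on a registering subgroup for each characteristic collection of annuli, and on each interval bundle group with infinite mapping class group. In these subgroups, only elements of $\Z^2$ subgroups of $\Gamma$ are parabolic. Up to conjugacy, they contain every $a_w$ and a non-abelian subgroup of every $\Gamma_v$. So $W(M)$ misses $Z(M)$. Being a domain of discontinuity, it lies in $\Omega(M)$.

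Finally, escaping points have proper orbit maps, and an open set of points with proper orbit maps consists of transient points. This gives Theorem \ref{compressible}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{full}]
Let $X_0$ be an irreducible component which meets ${\rm int}(AH(M))$. The first two kinds of degeneracy are Zariski closed conditions, and they fail on $AH(M)$. For cyclic $w$, the element $a_w$ is loxodromic on ${\rm int}(AH(M))$, so the third kind does not occur on $X_0$. Thus $Z(M)\cap X_0$ is a proper subvariety. On its complement, (a) or (b) fails only where some $\tr^2a_w$ lies in $[0,4]$, or where the ratio of the translations $\rho(b_w)$ and $\rho(a_w)$ is real. These holomorphic functions take other values on ${\rm int}(AH(M))$, so the failure set is null.
\end{proof}

Since $AH(M)$ is the closure of its interior \cite{NS,Ohs}, the same argument shows that $Z(M)\cap AH(M)=\emptyset$, as stated in the introduction.

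\section{A manifold with no largest domain}\label{no largest}

The model for our example is the map $(u,v)\mapsto(2u,v/2)$. It acts properly discontinuously on $\{u\ne0\}$ and on $\{v\ne0\}$, but not on their union.

\begin{proof}[Proof of Theorem \ref{example}]
Attach two thickened one-holed tori, and one cuff of a thickened pair of pants, to three longitudinal annuli on a solid torus. Attach each remaining cuff to its own solid torus, along an annulus which winds three times around it. The resulting book of interval bundles $M$ is hyperbolizable and has incompressible boundary. The listed pieces are the vertices of section \ref{charsub}, and
$$\Gamma=\langle x,y,a_1,b_1,a_2,b_2\mid x^3y^3=[a_1,b_1]=[a_2,b_2]\rangle.$$
Put $c=x^3y^3$ and $H=\langle x,y\rangle$. The group $\Tw\cong\Z^2$ consists of the automorphisms which fix $\langle a_1,b_1\rangle$, conjugate $\langle a_2,b_2\rangle$ by some $c^l$, and conjugate $H$ by some $c^k$.

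Let $\sigma$ be a Fuchsian representation of $\langle a,b\rangle$ uniformizing a pair of pants with three distinct positive boundary lengths. Its commutator trace exceeds $18$, so we may assume that $\sigma([a,b])=C={\rm diag}(\lambda,\lambda^{-1})$ with $\lambda>17$. The only isometries of the pair of pants are the identity and the reflection, which act by $\pm I$ on homology. So every outer automorphism fixing $[\sigma]$ preserves the conjugacy class of $[a,b]$.

For $|uv|$ small, define $\rho_{u,v}$ to be $\sigma$ on both torus groups, and put
$$\rho_{u,v}(x)=\begin{pmatrix}2&u\\v&(1+uv)/2\end{pmatrix},\qquad\rho_{u,v}(y)=\big(\rho_{u,v}(x)^{-3}C\big)^{1/3}.$$
The trace of $\rho_{u,v}(x)^{-3}C$ depends only on $uv$ and is close to $\lambda/8+8/\lambda>2$, and we take the principal cube root. Let $\rho^+=\rho_{1,0}$ and $\rho^-=\rho_{0,1}$. The only fixed point of $\rho^+(H)$ is the attracting fixed point of $C$, and the only fixed point of $\rho^-(H)$ is the repelling one.

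Conjugating $H$ by $c^n$ takes $\rho_{\lambda^{-2n},1}$, which tends to $\rho^-$, to $\rho_{1,\lambda^{-2n}}$, which tends to $\rho^+$. So no domain of discontinuity contains both $[\rho^+]$ and $[\rho^-]$.

We claim that each of them lies in some domain of discontinuity. It suffices to find a neighborhood which meets only finitely many of its translates, and we treat $\rho^+$, the other case being symmetric. If there is none, then $[\rho_n\circ\alpha_n]\to[\rho^+]$ for some $\rho_n\to\rho^+$ and distinct $\alpha_n$. The $\alpha_n$ permute the two torus groups up to conjugacy. By Lemma \ref{stable}, we may assume that the induced outer isomorphisms are independent of $n$. They then preserve $[\sigma]$, so $\alpha_n$ preserves the conjugacy class of $c$, and hence that of the pair $(H,c)$.

After a further subsequence, $\alpha_n=\beta_n\alpha_1$ with $\beta_n\in\Tw$, and $[\rho_n\circ\beta_n]\to[\rho^+\circ\alpha_1^{-1}]$. In this limit, $H$ does not fix the repelling fixed point of $c$. Let $(k_n,l_n)$ be the exponents of $\beta_n$, and normalize $\rho_n(c)$ to be diagonal. By (F2) for the first torus group, $\rho_n\circ\beta_n$ is bounded. By (F2) for the second, $l_n$ is bounded. So $|k_n|\to\infty$, and since the upper right entry of $\rho_n(x)$ tends to $1$, we must have $k_n\to-\infty$. Then every limit of $\rho_n\circ\beta_n$ is lower triangular on $H$, so $H$ fixes the repelling fixed point of $C$. This contradiction proves the claim.

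Now choose $\sigma_j$ as above with $\lambda_j$ strictly increasing, and obtain characters $[\rho_j^\pm]$. The function $\ell(c)$ is continuous and $\Out(\Gamma)$-invariant. So there are domains of discontinuity $D_j^\pm$ containing $[\rho_j^\pm]$ which are disjoint for different $j$. For each sequence of signs $(\epsilon_j)$, the union of the $D_j^{\epsilon_j}$ is a domain of discontinuity. A maximal domain containing it contains every $[\rho_j^{\epsilon_j}]$ and no $[\rho_j^{-\epsilon_j}]$. This gives continuum many maximal domains.

Finally, the representations $\Gamma\to\SL(2,\C)$ with $\tr c\ne\pm2$ fiber over a Zariski open set of pairs $(x,y)$, with fiber $\{[a,b]=c\}^2$. Each factor is a $\C^*$-bundle over an irreducible Markov cubic. So these representations form an irreducible set. It contains all the $\rho_j^\pm$, as well as lifts of all points of ${\rm int}(AH(M))$.
\end{proof}

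\begin{thebibliography}{99}
\bibitem{Bers} L. Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups I}, Ann. of Math. 91 (1970).
\bibitem{Bow} B. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. 77 (1998).
\bibitem{Bus} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.
\bibitem{CLS} R. Canary, M. Lee and M. Stover, \emph{Amalgam Anosov representations}, Geom. Topol. 21 (2017).
\bibitem{CM} R. Canary and A. Magid, \emph{Dynamics on $\PSL(2,\C)$-character varieties: 3-manifolds with toroidal boundary components}, Groups Geom. Dyn. 9 (2015); arXiv:1110.6567.
\bibitem{CS} R. Canary and P. Storm, \emph{Moduli spaces of hyperbolic 3-manifolds and dynamics on character varieties}, Comment. Math. Helv. 88 (2013).
\bibitem{CL} S. Cantat and F. Loray, \emph{Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier 59 (2009).
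\bibitem{survey} D. Chasteen-Boyd, S. Maloni and S. Schlich, \emph{Dynamics and geometry of character varieties for surface groups}, arXiv:2607.06473.
\bibitem{DE} A. Douady and C. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986).
\bibitem{FR} D. Fouxe-Rabinovitch, \emph{\"Uber die Automorphismengruppen der freien Produkte I, II}, Mat. Sbornik 8 (1940) and 9 (1941).
\bibitem{Gol} W. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller Theory II, EMS, 2009.
\bibitem{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991).
\bibitem{Joh} K. Johannson, \emph{Homotopy Equivalences of 3-Manifolds with Boundaries}, Lecture Notes in Math. 761, Springer, 1979.
\bibitem{Jor} T. J{\o}rgensen, \emph{On discrete groups of M\"obius transformations}, Amer. J. Math. 98 (1976).
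\bibitem{Lee1} M. Lee, \emph{Dynamics on the $\PSL(2,\C)$-character variety of a compression body}, Algebr. Geom. Topol. 14 (2014).
\bibitem{Lee2} M. Lee, \emph{Dynamics on the $\PSL(2,\C)$-character variety of a twisted $I$-bundle}, Groups Geom. Dyn. 9 (2015).
\bibitem{MP} S. Maloni and F. Palesi, \emph{On the character variety of the three-holed projective plane}, arXiv:1509.08341.
\bibitem{MPT} S. Maloni, F. Palesi and S. P. Tan, \emph{On the character variety of the four-holed sphere}, arXiv:1304.5770.
\bibitem{Mar} A. Marden, \emph{The geometry of finitely generated Kleinian groups}, Ann. of Math. 99 (1974).
\bibitem{Min} Y. Minsky, \emph{On dynamics of $\Out(F_n)$ on $\PSL_2(\C)$ characters}, Israel J. Math. 193 (2013).
\bibitem{MW} Y. Minsky and T. Wang, \emph{Ending currents of hyperbolic group actions}, arXiv:2610.18887.
\bibitem{NS} H. Namazi and J. Souto, \emph{Non-realizability and ending laminations: proof of the density conjecture}, Acta Math. 209 (2012).
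\bibitem{Nor} P. Norbury, \emph{Lengths of geodesics on non-orientable hyperbolic surfaces}, Geom. Dedicata 134 (2008).
\bibitem{Ohs} K. Ohshika, \emph{Realising end invariants by limits of minimally parabolic, geometrically finite groups}, Geom. Topol. 15 (2011).
\bibitem{RR} J. Rebelo and R. Roeder, \emph{Dynamics of groups of automorphisms of character varieties and Fatou/Julia decomposition for Painlev\'e 6}, Indiana Univ. Math. J. 73 (2024).
\bibitem{Sch} S. Schlich, \emph{Simple-stable and Bowditch representations of the four-punctured sphere group in Gromov-hyperbolic spaces}, arXiv:2503.21859.
\bibitem{Sul} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II}, Acta Math. 155 (1985).
\bibitem{TWZ} S. P. Tan, Y. L. Wong and Y. Zhang, \emph{Generalized Markoff maps and McShane's identity}, Adv. Math. 217 (2008).
\bibitem{Thu} W. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979.
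\bibitem{Wit} E. Witten, \emph{On quantum gauge theories in two dimensions}, Comm. Math. Phys. 141 (1991).
\end{thebibliography}

\end{document}
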